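\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathbf t}
\newcommand{\E}{\mathcal E_{\mathbf t}(\Psi)}
\newcommand{\Leb}{\mathcal L}
\newcommand{\hdim}{\dim_{\mathrm H}}

\begin{document}

\title[Weighted products of partial quotients via Hausdorff content]
{Weighted products of partial quotients:\\ a short proof via Hausdorff content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large products of consecutive partial quotients govern the improvability of
Dirichlet's theorem. Bakhtawar, Hussain, Kleinbock and Wang studied the set of
$x$ such that $\prod_{i=0}^{m-1}a_{n+i}^{t_i}(x)\ge\Psi(n)$ infinitely often,
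and their main theorem gives its Hausdorff dimension when $m=2$ and $\Psi$ grows
exponentially. We give a short, self-contained proof which works for every $m$.
It records how the Hausdorff content of a set changes when digits are placed in
front of the expansions of its points, and it needs no mass distribution, Gibbs
measure or transference principle. Short proofs of their zero-one law and of the
remaining dimension formulas are included.
\end{abstract}

\maketitle

\section{Statement of Results}

How well an irrational number can be approximated by rationals is encoded in the
size of its partial quotients. Let $T(x)=1/x \bmod 1$ be the Gauss map. An
irrational $x\in(0,1)$ has the expansion $x=[a_1(x),a_2(x),\dots]$, where
$a_n(x)=\lfloor 1/T^{n-1}x\rfloor$. Given positive weights
$\bt=(t_0,\dots,t_{m-1})$ and a function $\Psi:\N\to[1,\infty)$, put
\[
\E:=\Big\{x\in(0,1)\smallsetminus\mathbb Q:\
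\prod_{i=0}^{m-1}a_{n+i}^{t_i}(x)\ge\Psi(n)\ \text{for infinitely many } n\Big\}.
\]
The growth of $\Psi$ is measured by $B\in[1,\infty]$ and, when $B=\infty$, by
$b\in[1,\infty]$, where
\[
\log B=\liminf_{n\to\infty}\frac{\log\Psi(n)}{n},\qquad
\log b=\liminf_{n\to\infty}\frac{\log\log\Psi(n)}{n}.
\]

For $m=1$ the Lebesgue measure $\Leb$ of this set is given by the
Borel-Bernstein theorem, and its dimension was found by Wang-Wu \cite{WW},
after work of Good \cite{Good} and {\L}uczak \cite{Luc}. Kleinbock-Wadleigh
\cite{KW} showed that the case $\bt=(1,1)$ controls improvements to Dirichlet's
theorem, and Huang-Wu-Xu \cite{HWX} treated $\bt=(1,\dots,1)$. General weights
were introduced by Bakhtawar-Hussain-Kleinbock-Wang, whose first two results
\cite[Theorems 1.4 and 1.5]{BHKW} are as follows.

\begin{thm}[Bakhtawar-Hussain-Kleinbock-Wang, 2022]\label{leb}
Let $t_{\max}=\max_i t_i$ and $\ell=\#\{i:t_i=t_{\max}\}$. Then $\Leb(\E)$ is
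$0$ or $1$ according as
\[
\sum_{n=1}^\infty\frac{(1+\log\Psi(n))^{\ell-1}}{\Psi(n)^{1/t_{\max}}}
\]
converges or diverges.\footnote{The series in \cite{BHKW} has $\log\Psi(n)$ in
place of $1+\log\Psi(n)$. This makes no difference if $\liminf\Psi(n)>1$. The
form above is also correct for functions such as $\Psi\equiv1$.}
\end{thm}

\begin{thm}[Bakhtawar-Hussain-Kleinbock-Wang, 2022]\label{ends}
One has $\hdim\E=1$ if $B=1$, and $\hdim\E=\frac1{1+b}$ if $B=\infty$.
\end{thm}

Their main theorem \cite[Theorem 1.6]{BHKW} concerns $1<B<\infty$ and $m=2$.
We state it for all $m$. For $0<s\le1$ write
\[
\rho=\rho(s):=\frac{1-s}{s},\qquad \bt':=(t_1,\dots,t_{m-1}),
\]
and, starting from $G_\varnothing=0$, define
\begin{equation}\label{G}
G_{\bt}(s):=\max\big\{G_{\bt'}(s),\ t_0+\rho\,G_{\bt'}(s)\big\},
\qquad f_{\bt}(s):=\frac{s}{G_{\bt}(s)}.
\end{equation}
The pressure $P(T,\cdot)$ is recalled in \S\ref{pressure}.

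\begin{thm}\label{main}
Let $m\ge1$ and $1<B<\infty$. Then
\[
\hdim\E=\inf\big\{s\in(0,1]:\ P\big(T,-s\log|T'|-f_{\bt}(s)\log B\big)\le0\big\}.
\]
\end{thm}

For $m=2$, \eqref{G} gives
\[
f_{t_0,t_1}(s)=\frac{s}{\max\{t_1,\,t_0+\rho t_1\}}
=\frac{s^2}{t_0t_1\max\big\{\frac{s}{t_0},\ \frac{s}{t_1}+\frac{1-s}{t_0}\big\}},
\]
which is the function in \cite{BHKW}. The inequality for the pressure fails at
$s=0$ and holds at $s=1$, so the infimum may equally be taken over $s\ge0$.
Thus the case $m=2$ is exactly \cite[Theorem 1.6]{BHKW}. The dimension for
$m\ge3$ was found by Bakhtawar-Rams \cite{BR}, in the more general setting of
$d$-decaying systems and with the value of a min-max problem in the role of
$f_{\bt}$. The contribution of this paper is the proof.

The difficulty has always been the lower bound. In \cite{BHKW} it comes from a
measure on a Cantor set: one estimates the lengths and gaps of the basic
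intervals, and then the measure of intervals and of balls at each type of scale.
Hussain-Shulga \cite{HS} carried out such an analysis for blocks of digits with
prescribed exponential sizes, and deduced the lower bound of \cite{BHKW} for
$\Psi(n)=B^n$. The proof in \cite{BR} uses measures on finite subsystems. For
unweighted products, He \cite{He2} obtained the lower bound from Gibbs measures
and a mass transference principle.

We build the set in the opposite direction, by adding digits at the front, and
keep track of one number only, its Hausdorff content. Each step is an instance
of Lemma \ref{key}, which rests on the fact that an interval meeting three
cylinders of the same order contains one of them. This removes the measure, the
gap estimates and the analysis of scales. We also do not need the Wang-Wu
theorem, the approximation theorem for the pressure, continuity of the dimension
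in $B$, or a separate passage from $B^n$ to a general $\Psi$. The proof of
Theorem \ref{main} consists of \S\ref{prelim} and
\S\S\ref{upper}--\ref{complete}.

\begin{rem}
Several ingredients are borrowed. Alternating long stretches of bounded digits
with sparse large ones goes back to \cite{WW}. The relative sizes of the large
digits, and the splitting of the cover according to the first digit of the
block, come from \cite{HWX,BHKW}. Hausdorff content has been used for limsup
sets by Falconer \cite{F94}, Koivusalo-Rams \cite{KR}, Eriksson-Bique \cite{EB}
and He \cite{He1}. In particular, \cite{EB} also uses nested compact sets whose
content stays bounded below. Lemma \ref{key}(a) is in the spirit of the implicit
method of \cite{F89}.
\end{rem}

\section{Preliminaries and auxiliary results}\label{prelim}

\subsection{Hausdorff content and dimension}
For a fixed $0<s\le1$, the $s$-dimensional Hausdorff content of $X\subset\R$ is
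\[
h(X):=\inf\sum_i|U_i|^s,
\]
where the infimum is over countable covers of $X$ by open intervals $U_i$.
Covers by arbitrary sets give the same value. The content is monotone and
countably subadditive, and has the same null sets as $s$-dimensional Hausdorff
measure. So $h(X)=0$ implies $\hdim X\le s$, and $h(X)>0$ implies
$\hdim X\ge s$. Since $\sum|U_i|^s\ge(\sum|U_i|)^s$, an interval $I$ has content
$|I|^s$. In particular $h(X)\le1$ for $X\subset[0,1]$.

If $K_1\supset K_2\supset\cdots$ are compact, then every open cover of their
intersection covers some $K_l$. Hence
\begin{equation}\label{nested}
h\Big(\bigcap_l K_l\Big)=\inf_l h(K_l).
\end{equation}

\subsection{Continued fractions}
For a word $w=(a_1,\dots,a_n)\in\N^n$ let $q_w$ be the denominator of
$[a_1,\dots,a_n]$, and put
\[
\phi_w(x):=[a_1,\dots,a_{n-1},a_n+x]\quad(0\le x\le1),\qquad I_w:=\phi_w([0,1]).
\]
For the empty word, $\phi_w$ is the identity and $q_w=1$. We use the following
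textbook facts \cite{Kh}.
\begin{itemize}
\item[(P$_1$)] $\phi_{uv}=\phi_u\circ\phi_v$. The cylinders $I_w$, $w\in\N^n$,
are closed intervals with disjoint interiors. An irrational $x$ lies in $I_w$
if and only if its expansion begins with $w$, and then $x=\phi_w(T^nx)$.
\item[(P$_2$)] $\frac14q_w^{-2}\le|\phi_w'|\le q_w^{-2}$ on $[0,1]$.
\item[(P$_3$)] $q_uq_v\le q_{uv}\le2q_uq_v$, so that
$\prod a_i\le q_w\le2^n\prod a_i$. Also $q_w\ge2^{(n-1)/2}$.
\end{itemize}
By (P$_2$), for every $X\subset[0,1]$,
\begin{equation}\label{scale}
\tfrac14\,q_w^{-2s}\,h(X)\le h(\phi_w(X))\le q_w^{-2s}\,h(X).
\end{equation}

For a set $W$ of words, write
\[
WX:=\bigcup_{w\in W}\phi_w(X).
\]
Products and powers of sets of words are formed by concatenation, so
$(VW)X=V(WX)$. For $Q\ge1$ let
\[
A_{\bt}(Q):=\big\{x\in(0,1)\smallsetminus\mathbb Q:\
a_1^{t_0}(x)\cdots a_m^{t_{m-1}}(x)\ge Q\big\}.
\]
In this notation
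\begin{equation}\label{limsup}
\E=\limsup_{n\to\infty}E_n,\qquad\text{where } E_n:=\N^{n-1}A_{\bt}(\Psi(n)).
\end{equation}

\subsection{Pressure function}\label{pressure}
Let $Z_n(s):=\sum_{w\in\N^n}q_w^{-2s}$. By (P$_3$), these sums are infinite for
$s\le1/2$. For $s>1/2$ they are submultiplicative in $n$ and satisfy
\begin{equation}\label{zeta}
4^{-ns}\zeta(2s)^n\le Z_n(s)\le\zeta(2s)^n.
\end{equation}
So $P(s):=\lim\frac1n\log Z_n(s)$ exists in $(-\infty,\infty]$, and it is
non-increasing in $s$. The pressure of a potential $\varphi$ is
\[
P(T,\varphi):=\lim_{n\to\infty}\frac1n\log\sum_{w\in\N^n}\
\sup_{x\in I_w\smallsetminus\mathbb Q}\exp\sum_{j=0}^{n-1}\varphi(T^jx).
\]
For a constant $\kappa$, the chain rule and (P$_2$) give
\begin{equation}\label{P}
P(T,-s\log|T'|-\kappa)=P(s)-\kappa.
\end{equation}
As $\sum_{w\in\N^n}|I_w|=1$, we have $1\le Z_n(1)\le4$, and so $P(1)=0$. For
$s<1$, (P$_3$) gives $Z_n(s)\ge2^{(n-1)(1-s)}Z_n(1)$, and so $P(s)>0$.

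\subsection{Placing digits in front of a set}
For $R\ge1$ let $D_R:=\N\cap[R,2R]$, regarded as a set of words of length one.
Throughout, $c:=2^{-7}$.

\begin{lem}\label{key}
Let $X\subset[0,1]$.
\begin{itemize}
\item[\rm(a)] If $W\subset\N^N$ is finite and non-empty, then
\[
h(WX)\ge\min\Big\{\min_{w\in W}|I_w|^s,\ \ \frac{h(X)}8\sum_{w\in W}q_w^{-2s}\Big\}.
\]
\item[\rm(b)] If $R\ge1$, then
$h(D_RX)\ge c\,R^{-s}\min\{1,\ R^{s\rho}h(X)\}$.
\end{itemize}
\end{lem}

\begin{proof}
Cover $WX$ by open intervals $U_i$, and put $\Sigma=\sum|U_i|^s$. Let $W_0$ be
the set of those $w\in W$ for which $I_w$ is contained in a single $U_i$. The
cylinders have disjoint interiors, so
\begin{equation}\label{big}
\Sigma\ge\Big(\sum_i|U_i|\Big)^s\ge\Big(\sum_{w\in W_0}|I_w|\Big)^s.
\end{equation}
An interval which meets three of the cylinders contains the middle one. Hence
each $U_i$ meets at most two $I_w$ with $w\in W\smallsetminus W_0$. The $U_i$
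which meet $I_w$ cover $\phi_w(X)$, so by \eqref{scale}
\begin{equation}\label{small}
\Sigma\ge\frac12\sum_{w\in W\smallsetminus W_0}h(\phi_w(X))
\ge\frac{h(X)}8\sum_{w\in W\smallsetminus W_0}q_w^{-2s}.
\end{equation}
Part (a) follows from \eqref{big} if $W_0\ne\varnothing$, and from
\eqref{small} otherwise.

For (b) take $W=D_R$. It has at least $\lfloor R\rfloor\ge R/2$ elements $a$,
each with $q_a\le2R$ and $|I_a|\ge(16R^2)^{-1}$. If $\#W_0\ge R/4$, then
\eqref{big} gives $\Sigma\ge(64R)^{-s}\ge cR^{-s}$. Otherwise
$\#(W\smallsetminus W_0)\ge R/4$, and \eqref{small} gives
$\Sigma\ge cR^{1-2s}h(X)=cR^{-s}R^{s\rho}h(X)$.
\end{proof}

\section{Proof of Theorem \ref{leb}}

Raising the defining inequality to the power $1/t_{\max}$, we may assume that
$t_{\max}=1$. Implied constants in this section depend only on $\bt$.

\begin{lem}\label{tail}
For $Q\ge1$ we have $\Leb(A_{\bt}(Q))\asymp(1+\log Q)^{\ell-1}/Q$.
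\end{lem}

\begin{proof}
Let $\xi_0,\dots,\xi_{m-1}$ be independent exponential random variables of mean
one, and let $S=\sum t_i\xi_i$. As
$\Pr(\lfloor e^{\xi_i}\rfloor=a)=\frac1{a(a+1)}$, (P$_2$) and (P$_3$) give
$\Leb(A_{\bt}(Q))\asymp\Pr\big(\prod\lfloor e^{\xi_i}\rfloor^{t_i}\ge Q\big)$.
This probability lies between $\Pr(S\ge\log Q+m\log2)$ and $\Pr(S\ge\log Q)$.
So it suffices to show that $\Pr(S\ge y)\asymp(1+y)^{\ell-1}e^{-y}$ for $y\ge0$.

Write $S=\Gamma+\eta$, where $\Gamma$ collects the $\ell$ terms with $t_i=1$.
Then $\Pr(\Gamma\ge y)=e^{-y}\sum_{j<\ell}y^j/j!$, which gives the lower bound
because $\eta\ge0$. It also gives
$\Pr(S\ge y\mid\eta)\le(1+y)^{\ell-1}e^{\eta-y}$. The upper bound follows,
since $\mathbb E\,e^\eta=\prod_{t_i<1}(1-t_i)^{-1}<\infty$.
\end{proof}

We finish as in the classical proof of the Borel-Bernstein theorem \cite{Kh}.
Put $\lambda_n=\Leb(A_{\bt}(\Psi(n)))$. By (P$_2$), the set $E_n$ in
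\eqref{limsup} occupies a proportion between $\lambda_n/4$ and $4\lambda_n$ of
each cylinder of order $n-1$. If $\sum\lambda_n<\infty$, then $\E$ is null by
the Borel-Cantelli lemma. Otherwise the series diverges along some residue class
modulo $m$. Let $\mathcal N$ be any tail of that class. For $n'<n$ in
$\mathcal N$, membership of $E_{n'}$ depends only on the first $n-1$ digits.
Hence the points lying in no $E_n$, $n\in\mathcal N$, form a set of measure at
most $\prod_{n\in\mathcal N}(1-\lambda_n/4)=0$, and $\Leb(\E)=1$. In view of
Lemma \ref{tail}, this proves Theorem \ref{leb}. \qed

\section{Hausdorff dimension when $B=1$ or $B=\infty$}

Here we prove Theorem \ref{ends}. Nothing in this section is used later.

\subsection{$B=1$}
Since $P(s)>0$ for $s<1$, Proposition \ref{low} below applies to every
$s\in(0,1)$. Thus $\hdim\E=1$.

\subsection{$B=\infty$: the upper bound}
The idea is {\L}uczak's \cite{Luc}. Let $d=1$ if $b=1$, and take any
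$d\in(1,b)$ otherwise. Fix $s\in(\frac1{1+d},1)$ and $C>1$ with
$C^s>\zeta(s(1+d))$. Let $x\in\E$ have partial quotients $a_n$, and write
$q_n=q_{(a_1,\dots,a_n)}$. We claim that $a_{n+1}\ge C^nq_n^{d-1}$ for
infinitely many $n$.

Suppose not. If $d=1$, then $\log a_n=O(n)$, which is incompatible with
$x\in\E$ and $B=\infty$. If $d>1$, then $\log q_{n+1}\le d\log q_n+O(n)$.
Dividing by $d^{n+1}$ and summing gives $\log a_n\le\log q_n=O(d^n)$, which is
incompatible with $x\in\E$ and $d<b$. This proves the claim.

So for infinitely many $n$ there is $w\in\N^n$ with
$x\in\phi_w([0,C^{-n}q_w^{1-d}])$. By \eqref{scale} and \eqref{zeta},
\[
h(\E)\le\sum_{n\ge n_0}\sum_{w\in\N^n}C^{-ns}q_w^{-s(1+d)}
\le\sum_{n\ge n_0}\big(C^{-s}\zeta(s(1+d))\big)^n\longrightarrow0
\qquad(n_0\to\infty).
\]
Hence $\hdim\E\le\frac1{1+d}$, and therefore $\hdim\E\le\frac1{1+b}$.

\subsection{$B=\infty$: the lower bound}
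We may assume that $b<\infty$. Let $0<s<\frac1{1+b}$, so that $\rho>b$, and fix
$d\in(b,\rho)$. Put $R_n=M^{d^n}$, where $M$ is so large that $M^{t_0}\ge e$ and
$cM^{s(\rho-d)}\ge1$. By Lemma \ref{key}(b),
\[
h(X)\ge cR_{n+1}^{-s}\quad\Longrightarrow\quad
h(D_{R_n}X)\ge cR_n^{-s}\min\{1,cR_n^{s(\rho-d)}\}=cR_n^{-s}.
\]
Applying this for $n=l,\dots,1$, we see that the nested compact sets
$D_{R_1}\cdots D_{R_l}[0,1]$ all have content at least $cR_1^{-s}$. By
\eqref{nested}, so does their intersection. Its irrational points satisfy
$a_n^{t_0}\ge e^{d^n}$ for all $n$. They lie in $\E$, because
$\Psi(n)\le e^{d^n}$ for infinitely many $n$. Hence $\hdim\E\ge s$, and
therefore $\hdim\E\ge\frac1{1+b}$. \qed

\section{$\hdim\E$ for $1<B<\infty$: an upper bound}\label{upper}

In this section and the next, $s\in(0,1)$ is fixed, and we abbreviate
$G=G_{\bt}(s)$ and $G'=G_{\bt'}(s)$. Implied constants depend only on $s$ and
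$\bt$.

\begin{lem}\label{cover}
For $Q\ge1$ we have $h(A_{\bt}(Q))\ll(1+\log Q)^{m-1}Q^{-s/G}$.
\end{lem}

\begin{proof}
Write $Q=R^G$. The points with $a_1\ge R$ lie in $[0,1/R]$, which has content
$R^{-s}=Q^{-s/G}$. This settles the case $m=1$. For $m\ge2$, sort the remaining
points by their first digit $a<R$. Note that $Qa^{-t_0}\ge1$, as $G\ge t_0$. By
\eqref{scale} and induction on $m$,
\[
h(A_{\bt}(Q))\le R^{-s}+\sum_{a<R}a^{-2s}\,h\big(A_{\bt'}(Qa^{-t_0})\big)
\ll R^{-s}+(1+\log Q)^{m-2}\sum_{a<R}\frac{g(a)}a,
\]
where $g(a):=a^{1-2s}(R^Ga^{-t_0})^{-s/G'}$. The inequalities $G\ge G'$ and
$G\ge t_0+\rho G'$ give, respectively,
\[
g(1)=R^{-sG/G'}\le R^{-s},\qquad
g(R)=R^{1-2s-s(G-t_0)/G'}\le R^{1-2s-s\rho}=R^{-s}.
\]
Being a constant times a power of $a$, the function $g$ is monotone. So
$g\le R^{-s}$ on $[1,R]$, and the last sum is at most $R^{-s}(1+\log R)$.
\end{proof}

\begin{pro}\label{up}
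If $1<B<\infty$ and $P(s)<f_{\bt}(s)\log B$, then $h(\E)=0$.
\end{pro}

\begin{proof}
Choose $B_0\in(1,B)$ with $P(s)<f_{\bt}(s)\log B_0$. Then $\Psi(n)\ge B_0^n$ for
all large $n$. For large $n_0$, \eqref{limsup}, \eqref{scale} and Lemma
\ref{cover} give
\[
h(\E)\le\sum_{n\ge n_0}Z_{n-1}(s)\,h(A_{\bt}(B_0^n))
\ll\sum_{n\ge n_0}Z_{n-1}(s)\,(1+n\log B_0)^{m-1}B_0^{-nf_{\bt}(s)}.
\]
The terms decay exponentially, so the right-hand side tends to $0$ as
$n_0\to\infty$.
\end{proof}

\section{$\hdim\E$ for $1\le B<\infty$: a lower bound}\label{lower}

We show that a block of digits with weighted product at least $R^G$ costs a
factor of about $R^{-s}$ in content, and that a long stretch of bounded digits
placed in front of it recovers the loss.

\subsection{One block of large digits}

\begin{lem}\label{block}
For every $R\ge1$ there is a finite set $V_{\bt}(R)\subset\N^m$ such that
$\prod v_i^{t_i}\ge R^G$ for all $(v_0,\dots,v_{m-1})\in V_{\bt}(R)$, and
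\[
h\big(V_{\bt}(R)X\big)\ge c^mR^{-s}h(X)\qquad\text{for all }X\subset[0,1].
\]
\end{lem}

\begin{proof}
We use induction on $m$. For $m=0$ take the set consisting of the empty word.
Let $m\ge1$. If $G=G'$, take $V_{\bt}(R)=\{1\}V_{\bt'}(R)$ and apply
\eqref{scale}. Otherwise $G=t_0+\rho G'$, and we take
$V_{\bt}(R)=D_RV_{\bt'}(R^\rho)$. The weighted products are at least
$R^{t_0}R^{\rho G'}=R^G$. By Lemma \ref{key}(b) and $h(X)\le1$,
\[
h\big(V_{\bt}(R)X\big)\ge
cR^{-s}\min\big\{1,\ R^{s\rho}\cdot c^{m-1}R^{-s\rho}h(X)\big\}
=c^mR^{-s}h(X).\qedhere
\]
\end{proof}

\subsection{A subset of $\E$}

\begin{pro}\label{low}
If $1\le B<\infty$ and $P(s)>f_{\bt}(s)\log B$, then $h(\E)>0$.
\end{pro}

\begin{proof}
Since $f_{\bt}(s)=s/G$, we can choose $\beta>B^{1/G}$ with $s\log\beta<P(s)$.
By the definition of $B$,
\begin{equation}\label{good}
\Psi(n)\le\beta^{nG}
\end{equation}
for infinitely many $n$. By the definition of $P(s)$, there is $N$ with
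$Z_N(s)>16\beta^{sN}$. So there is a finite set $W\subset\N^N$ with
$\sum_{w\in W}q_w^{-2s}\ge16\beta^{sN}$. Put $\delta=\min_{w\in W}|I_w|^s$.
Lemma \ref{key}(a) gives $h(WX)\ge\min\{\delta,2\beta^{sN}h(X)\}$. As
$2\beta^{sN}\ge1$, iteration yields
\begin{equation}\label{gain}
h(W^kX)\ge\min\big\{\delta,\ 2^k\beta^{skN}h(X)\big\}
\qquad(k\ge0,\ X\subset[0,1]).
\end{equation}

Given an integer $j\ge0$, take $n>j$ satisfying \eqref{good}, write
$n-1-j=kN+r$ with $0\le r<N$, and put
\[
Y:=W^k\,\{1\}^r\,V_{\bt}(\beta^n).
\]
We apply Lemma \ref{block}, then \eqref{scale} once for each of the $r$ digits
$1$, and then \eqref{gain}. Since $n-kN\le j+N$, this gives
\[
h(YX)\ge\min\big\{\delta,\ 2^k\beta^{skN}c^{r+m}\beta^{-sn}h(X)\big\}
\ge\min\big\{\delta,\ 2^kc^{N+m}\beta^{-s(j+N)}h(X)\big\}.
\]
Choose $n$, and with it $k$, so large that $2^kc^{N+m}\beta^{-s(j+N)}\ge1$.
Then for every $X\subset[0,1]$,
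\begin{equation}\label{keep}
h(X)\ge\delta\quad\Longrightarrow\quad h(YX)\ge\delta.
\end{equation}

Define $(n_1,Y_1),(n_2,Y_2),\dots$ successively in this way. At the first step
take $j=0$. At step $l\ge2$ take $j=n_{l-1}+m-1$, which is the length of the
words in $Y_1\cdots Y_{l-1}$. The sets
\[
K_l:=Y_1\cdots Y_l\,[0,1]
\]
are compact and nested. Starting from $h([0,1])=1\ge\delta$ and applying
\eqref{keep} to $Y_l,\dots,Y_1$ in turn, we get $h(K_l)\ge\delta$. By
\eqref{nested}, $K=\bigcap K_l$ has content at least $\delta$.

If $x\in K$ is irrational, then for every $l$ its digits in positions
$n_l,\dots,n_l+m-1$ form a word of $V_{\bt}(\beta^{n_l})$. Their weighted
product is at least $\beta^{n_lG}\ge\Psi(n_l)$. So
$K\smallsetminus\mathbb Q\subset\E$, and $h(\E)\ge\delta>0$.
\end{proof}

\section{Completing the proof of Theorem \ref{main}}\label{complete}

By \eqref{P}, the number in the theorem is
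\[
s_0=\inf\{s\in(0,1]:P(s)\le f_{\bt}(s)\log B\}.
\]
The set on the right contains $1$. If $0<s<s_0$, then Proposition \ref{low}
gives $\hdim\E\ge s$.

Since $\rho$ is non-negative and decreasing on $(0,1]$, \eqref{G} shows that
$G_{\bt}$ is non-increasing. So $f_{\bt}$ is strictly increasing, while $P$ is
non-increasing. Hence $P(s)<f_{\bt}(s)\log B$ whenever $s_0<s<1$, and then
Proposition \ref{up} gives $\hdim\E\le s$. As $\hdim\E\le1$ in any case, we
conclude that $\hdim\E=s_0$. \qed

\section{Final Comments}

The obstacle to $m\ge3$ identified in \cite[\S8]{BHKW} was to decide which
partial quotients of a block contribute to the dimension. Unfolding \eqref{G}
gives
\[
G_{\bt}(s)=\max_{k\ge0}\ \max_{0\le i_0<\dots<i_k\le m-1}
\big(t_{i_0}+\rho\,t_{i_1}+\dots+\rho^k\,t_{i_k}\big).
\]
The proof of Lemma \ref{block} gives the digits along a maximizing subsequence
the sizes $R,R^\rho,R^{\rho^2},\dots$, and sets the others equal to $1$.

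For $m\ge3$ the resulting function need not be the one proposed in
\cite[\S8]{BHKW}, which we denote by $\tilde f_{\bt}$. For $\bt=(2,1,1)$ and
$1/2<s<1$,
\[
\frac{s}{f_{\bt}(s)}=2+\rho+\rho^2\ <\
2+\tfrac32\rho+\tfrac12\rho^2=\frac{s}{\tilde f_{\bt}(s)}.
\]
The function $P$ is finite and convex, hence continuous, on $(1/2,\infty)$. It
vanishes at $1$, and by \eqref{zeta} it tends to infinity as $s\downarrow1/2$.
So $1/2<s_0<1$, and $P(s)>\tilde f_{\bt}(s)\log B$ for all $s$ up to and
slightly beyond $s_0$. For these weights the value proposed in \cite{BHKW} is
therefore strictly larger than $\hdim\E$, for every $1<B<\infty$.

\begin{thebibliography}{99}

\bibitem{BHKW} A. Bakhtawar, M. Hussain, D. Kleinbock and B.-W. Wang,
\emph{Metrical properties for the weighted products of multiple partial
quotients in continued fractions}, arXiv:2202.11212. References are to the
version of February 2022.

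\bibitem{BR} A. Bakhtawar and M. Rams, \emph{Hausdorff dimension for the
weighted products of multiple digits in $d$-decaying Gauss like systems},
arXiv:2512.02641.

\bibitem{EB} S. Eriksson-Bique, \emph{A new Hausdorff content bound for limsup
sets}, arXiv:2201.13412.

\bibitem{F89} K. J. Falconer, \emph{Dimensions and measures of quasi
self-similar sets}, Proc. Amer. Math. Soc. \textbf{106} (1989), 543--554.

\bibitem{F94} K. J. Falconer, \emph{Sets with large intersection properties},
J. London Math. Soc. (2) \textbf{49} (1994), 267--280.

\bibitem{Good} I. J. Good, \emph{The fractional dimensional theory of continued
fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

\bibitem{He1} Y. He, \emph{A unified approach to mass transference principle and
large intersection property}, arXiv:2402.00513.

\bibitem{He2} Y. He, \emph{A dimensional mass transference principle from balls
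to open sets and applications to dynamical Diophantine approximation},
arXiv:2508.03359.

\bibitem{HWX} L. Huang, J. Wu and J. Xu, \emph{Metric properties of the product
of consecutive partial quotients in continued fractions}, Israel J. Math.
\textbf{238} (2020), 901--943.

\bibitem{HS} M. Hussain and N. Shulga, \emph{Metrical properties of
exponentially growing partial quotients}, Forum Math.,
doi:10.1515/forum-2024-0007; arXiv:2309.10529.

\bibitem{Kh} A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago
Press, 1964.

\bibitem{KW} D. Kleinbock and N. Wadleigh, \emph{A zero-one law for improvements
to Dirichlet's theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1833--1844.

\bibitem{KR} H. Koivusalo and M. Rams, \emph{Mass transference principle: from
balls to arbitrary shapes}, arXiv:1812.08557.

\bibitem{Luc} T. {\L}uczak, \emph{On the fractional dimension of sets of
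continued fractions}, Mathematika \textbf{44} (1997), 50--53.

\bibitem{WW} B.-W. Wang and J. Wu, \emph{Hausdorff dimension of certain sets
arising in continued fraction expansions}, Adv. Math. \textbf{218} (2008),
1319--1339.

\end{thebibliography}

\end{document}
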